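\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem{rems}{Remark}[thm]
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{E}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Ai}{Ai}
\newcommand{\Pl}{\mathrm{Pl}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{{\bf Dynamical aspects of increasing subsequences}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the increasing subsequence problem for point sets generated by a
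baker's map. The basic result is a Robinson--Schensted correspondence for
unions of periodic orbits, under which the sets of shape $\lambda$ are
enumerated by the Kronecker square of the Schur function $s_\lambda$. Its
consequences include a unitary group integral for the law of the longest
increasing subsequence, and Tracy--Widom and Airy limits for a single
typical orbit of the baker's map or of Arnold's cat map. For a critically
biased baker's map, the limit is the one-point law of the KPZ equation.
\end{abstract}

\section*{Introduction}

Write $*$ for the Kronecker product of symmetric functions, and let
$q=(q_a)$ be a family of variables. We start from two classical formulae:
\begin{align}
\sum_\lambda (s_\lambda*s_\lambda)(q)
&=\prod_{j\ge1}\Bigl(1-\sum_a q_a^j\Bigr)^{-1},\label{eq:all}\\
\sum_{\ell(\lambda)\le l}(s_\lambda*s_\lambda)(q)
&=\Exp_{U\in U(l)}\prod_a\det(1-q_a\,U\otimes\overline U)^{-1}.
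\label{eq:int}
\end{align}
The second is the Hilbert series of the invariants of a tuple of
$l\times l$ matrices under conjugation \cite{Formanek}. Baik and Rains
\cite{BR} studied the analogous formulae for Cauchy and Littlewood sums.
They showed that in each case the restricted sum and the integral have a
third description: they count point sets in a square that have a given
symmetry and no long increasing subsequence. The symmetry groups in their
work have order at most four.

We show that \eqref{eq:int} also has such a description, and that its
symmetry group is infinite. With two variables, the group is generated by
the baker's map
\begin{equation}\label{eq:baker}
T(x,y)=\Bigl(\frac{x+\lfloor 2y\rfloor}{2},\ 2y-\lfloor 2y\rfloor\Bigr).
\end{equation}
This changes the nature of the problem. With a finite group, a random
symmetric set of $n$ points still contains on the order of $n$ independent
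points. With the baker's map, one point determines all the others. We thus
obtain a solvable version of Ulam's problem in which the points come from a
deterministic chaotic system.

\medskip
\noindent{\bf Guide to main results}

Our first main result (Theorem \ref{thm:main}) counts the finite
$T$-invariant sets with a given Robinson--Schensted shape $\lambda$.
Repeated orbits are allowed, and are labelled by partitions. The answer is a
sum of squares of Littlewood--Richardson coefficients, and the proof is a
bijection. In particular, \eqref{eq:int} counts the invariant sets with no
increasing subsequence of length $l+1$ (Corollary \ref{cor:int}).

The second main result concerns a single orbit. Choose $z$ uniformly in the
square, and let $L_n$ be the size of the largest increasing subset of
$\{Tz,\dots,T^nz\}$. Then $L_n$ can be coupled to the length of the longest
increasing subsequence of a uniform permutation of $n$ elements, with mean
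error $O(\log^2n)$. The same holds jointly for any fixed number of rows and
columns of the shape (Theorem \ref{thm:orbit}). Hence
\[
\lim_{n\to\infty}\Pr\bigl(L_n\le 2\sqrt n+sn^{1/6}\bigr)=F_{\rm GUE}(s),
\]
where $F_{\rm GUE}$ is the Tracy--Widom distribution. The proof allows
countably many strips of arbitrary widths. It therefore applies to the
visits of an orbit of the cat map to a Markov rectangle, and likewise for
every hyperbolic automorphism of the torus with positive eigenvalues
(Theorem \ref{thm:cat}).

The third main result shows how the dynamics can affect the limit. Suppose
the two strips have widths $1-\eps$ and $\eps$, with
$\eps n^{1/6}\to(t/2)^{1/3}$. Then
\[
\eps\,(L_n-2\sqrt n)+\log(1/\eps)
\]
converges in law to the centered height at time $t$ of the narrow wedge
solution of the KPZ equation (Theorem \ref{thm:kpz}).

We also find that the Hilbert function of matrix invariants leaves its
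stable value near degree $l^2/4$, with profile $F_{\rm GUE}$ (Corollary
\ref{cor:inv}).

The closest earlier work that we know of is the following. Iwao, Nakamura
and Nakano \cite{INN} study increasing subsequences of orbits of interval
maps of doubling type. There one coordinate is time, so the model differs
from ours. Harris and Willenbring \cite{HW} interpret \eqref{eq:all} in
terms of necklaces and Littlewood--Richardson coefficients, and ask for a
bijective proof. Section \ref{sec:rs} gives one. Our limit theorems concern
one Markov rectangle at a time; we do not obtain joint laws for several
rectangles.

\medskip
\noindent{\bf Outline}

Section \ref{sec:model} defines the point sets and states the enumeration
theorem, which is proved in Section \ref{sec:rs}. Section \ref{sec:schur}
converts it into symmetric function identities and a formula for the law of
the shape. In Section \ref{sec:planch} we compare this law with Plancherel
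measure. Section \ref{sec:orbit} passes from periodic orbits to a single
typical orbit, and Section \ref{sec:kpz} treats the biased map.

\medskip
\noindent{\bf Notation}

For symmetric functions we follow \cite{Macdonald}. Thus $m_j(\rho)$ is the
number of parts of $\rho$ equal to $j$, and
$p_\rho=\sum_\lambda\chi^\lambda(\rho)s_\lambda$ has squared norm $z_\rho$.
We have
\begin{equation}\label{eq:kron}
s_\lambda*s_\lambda=\sum_\rho z_\rho^{-1}\chi^\lambda(\rho)^2p_\rho .
\end{equation}
For a family $\mu=(\mu^a)$ of partitions, $c^\lambda_\mu$ is the coefficient
of $s_\lambda$ in $\prod_a s_{\mu^a}$.

A finite set of points with distinct abscissae and distinct ordinates
defines a permutation, its \emph{pattern}. Its \emph{shape} $\lambda$ is the
Robinson--Schensted shape of the pattern. By Greene's theorem \cite{Greene},
$\lambda_1+\dots+\lambda_i$ is the largest size of a union of $i$ increasing
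subsets, and the columns are described in the same way by decreasing
subsets. So deleting a point changes each $\lambda_i$ and each $\lambda_i'$
by at most one. The Plancherel measure $\Pl_n$ is the law of the shape of a
uniform element of $S_n$. A geometric variable with parameter $p$ equals
$s\ge0$ with probability $(1-p)p^s$. Convergence in law is written
$\Rightarrow$, and $X_n=O_P(b_n)$ means that $X_n/b_n$ is tight.

\section{Increasing subsequence problems with a hyperbolic symmetry}
\label{sec:model}

Let $\A$ be a finite or countable alphabet with two total orders $<_1$ and
$<_2$. We regard a sequence $\omega\in\A^\Z$ as a point in a square. Its
abscissa is its \emph{past} $(\omega_0,\omega_{-1},\dots)$, and its ordinate
is its \emph{future} $(\omega_1,\omega_2,\dots)$. Pasts are ordered
lexicographically using $<_1$, and futures using $<_2$. The shift
$(T\omega)_i=\omega_{i+1}$ carries the horizontal strip $\{\omega_1=a\}$
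onto the vertical strip $\{\omega_0=a\}$, and on this strip it preserves
both orders. If $\A=\{0,1\}$ with the usual order, binary expansions
identify $T$ with \eqref{eq:baker}.

A \emph{necklace} is a finite orbit $\gamma$ of $T$, or equivalently a
primitive cyclic word of length $|\gamma|$. Distinct periodic points have
distinct pasts and distinct futures.

\begin{defn}
A \emph{configuration} $\nu$ assigns a partition $\nu(\gamma)$ to each
necklace, all but finitely many of these being empty. To form a
\emph{realization} of $\nu$, choose for each $\gamma$ a permutation
$\sigma_\gamma$ of shape $\nu(\gamma)$, replace every point of $\gamma$ by
an infinitesimal \emph{cluster} with pattern $\sigma_\gamma$, and take the
pattern of the result.
\end{defn}

The \emph{content} of $\nu$ is the family $(n_a)$, where $n_a$ is the number
of points of a realization in the vertical strip $a$. This is also the
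number in the horizontal strip $a$. The \emph{size} of $\nu$ is
$n=\sum_a n_a$. We write $q^\nu=\prod_a q_a^{n_a}$, and $q_\gamma$ for the
product of the $q_a$ over the letters of $\gamma$.

Fix a content. Cut the positions $1,\dots,n$ into consecutive intervals
$I_a$ of lengths $n_a$, in the order $<_1$. Cut the values $1,\dots,n$ into
intervals $J_a$ of the same lengths, in the order $<_2$. For $\pi\in S_n$,
let $\pi|_I$ be the pattern of the points $(i,\pi(i))$ with $i\in I$, and
let $\pi|^J$ be the pattern of those with $\pi(i)\in J$. We call $\pi$
\emph{invariant} if
\[
\pi|_{I_a}=\pi|^{J_a}\qquad\text{for every }a .
\]

\begin{lem}\label{lem:inv}
Every realization of a configuration of the given content is invariant.
Every invariant permutation realizes exactly one such configuration.
\end{lem}

\begin{proof}
The shift acts on the points of a realization, and this proves the first
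claim. Now let $\pi$ be invariant. There is a unique bijection $T$ of its
points that carries those with value in $J_a$ to those with position in
$I_a$, preserving both orders, for each $a$. Give a point $z$ the itinerary
$\omega$ for which $T^iz$ has position in $I_{\omega_i}$. Then $T^iz$ has
value in $J_{\omega_{i+1}}$, and $\omega$ is periodic.

Suppose that the pasts of $z$ and $z'$ first differ at index $-k$. Each of
the first $k$ applications of $T^{-1}$ preserves the horizontal order of the
two points. They then lie in different intervals $I_a$. So the horizontal
order of $z,z'$ is the order of their pasts. In the same way, points with
different futures are vertically ordered by their futures. The points with a
given itinerary therefore occupy an interval of positions and an interval of
values, that is, they form a cluster. The map $T$ carries each cluster to
the next with the same pattern. Hence $\pi$ is a realization. If we start
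from a realization, the map $T$ just defined is the shift, so the
configuration is determined by $\pi$.
\end{proof}

\begin{thm}\label{thm:main}
All realizations of a configuration $\nu$ have the same shape $\sh(\nu)$.
The number of configurations of content $(n_a)$ and shape $\lambda$ is
\[
\sum_{\mu:\ |\mu^a|=n_a}\bigl(c^\lambda_\mu\bigr)^2 .
\]
\end{thm}

The proof occupies the next section.

\begin{rems}
For example, take $\A=\{0,1\}$ and content $(2,1)$. The necklace $001$ has
shape $(1^3)$, and the pair of necklaces $0$, $01$ has shape $(2,1)$. The
two remaining configurations consist of the fixed point $1$, together with
the fixed point $0$ labelled by $(2)$ or by $(1^2)$. Their shapes are $(3)$
and $(2,1)$.
\end{rems}

\begin{rems}
The shape of a configuration depends on the two orders on $\A$, but by the
theorem the number of configurations of each shape does not.
\end{rems}

\section{A Robinson--Schensted correspondence for periodic orbits}
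\label{sec:rs}

Write $P(\pi)$ and $Q(\pi)$ for the insertion and recording tableaux of
$\pi$. A \emph{Knuth move} acts on the entries in three consecutive
positions by $yxz\leftrightarrow yzx$ or $xzy\leftrightarrow zxy$, where
$x<y<z$. A \emph{dual Knuth move} is a Knuth move on $\pi^{-1}$. We use the
following standard facts, and their duals.
\begin{itemize}
\item[(K1)] Two permutations have the same insertion tableau if and only if
they are connected by Knuth moves \cite[Chapter 2]{Fulton}.
\item[(K2)] Whether a Knuth move can be made in three given positions
depends only on $Q(\pi)$, and so does the recording tableau of the result
\cite[Section 2]{Haiman}.
\item[(K3)] If $J$ is an interval of values, a Knuth move on $\pi$ either
fixes $\pi|^J$ or acts on it as a Knuth move on the same three entries.
(If $x,z\in J$, then $y\in J$.)
\item[(K4)] A given tableau of shape $\lambda$ has $c^\lambda_\mu$
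factorizations in the plactic monoid into tableaux of shapes $\mu^a$, taken
in a prescribed order \cite[Section 5.1]{Fulton}.
\end{itemize}

Let $B$ be an interval of positions. By the duals of (K1) and (K3),
$Q(\pi|_B)$ depends only on $Q=Q(\pi)$. We denote it by $Q_B$. For a
partition $\cP$ of the positions into intervals, write $Q\sim_\cP Q'$ if $Q$
can be changed into $Q'$ by Knuth moves that each take place inside a block
of $\cP$. This makes sense by (K2). By (K1), the shapes of the tableaux
$Q_B$, $B\in\cP$, are constant on a $\cP$-class, and
$Q\mapsto(Q_B)_{B\in\cP}$ is a bijection from the class onto the set of all
tuples of standard tableaux of these shapes. We call the $Q_B$ the
\emph{coordinates} of $Q$, and their shapes the \emph{type} of the class. By
(K4), there are $c^\lambda_\mu$ classes of shape $\lambda$ and type $\mu$.
Dual Knuth moves give the same definitions for insertion tableaux and
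intervals of values.

Put $\cI=\{I_a\}$ and $\cJ=\{J_a\}$.

\begin{defn}
A \emph{cell} of shape $\lambda$ consists of a $\cJ$-class $\cD$ of
insertion tableaux and an $\cI$-class $\cE$ of recording tableaux, both of
shape $\lambda$ and of the same type $(\mu^a)$. We identify it with the set
of $\pi$ such that $P(\pi)\in\cD$ and $Q(\pi)\in\cE$.
\end{defn}

The sum in Theorem \ref{thm:main} is the number of cells of shape $\lambda$.
Every invariant permutation lies in a cell. We will show that each cell
contains the realizations of exactly one configuration.

Fix a cell $\cD\times\cE$. A dual Knuth move inside a block of $\cJ$ changes
neither the set of positions occupied by the values in $J_a$ nor the tableau
$Q(\pi|^{J_a})$, for any $a$. On the cell, both therefore depend only on
$Q=Q(\pi)$. This lets us make two definitions.
\begin{itemize}
\item $\Phi(Q)\in\cE$ is the tableau with coordinates
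$\Phi(Q)_{I_a}=Q(\pi|^{J_a})$.
\item $t_Q$ is the permutation of the positions that maps $\pi^{-1}(J_a)$
increasingly onto $I_a$, for each $a$.
\end{itemize}
Dually, there is a map $\Psi:\cD\to\cD$ such that $\Psi(P)$ has coordinates
$P(\pi|_{I_a})$. A permutation is determined by its two tableaux, so
\begin{equation}\label{eq:split}
\pi\text{ is invariant}\iff
\Psi(P(\pi))=P(\pi)\ \text{ and }\ \Phi(Q(\pi))=Q(\pi).
\end{equation}

The next lemma says that $\Phi$ is a contraction. For an interval partition
$\cP$, let $R_Q\cP$ be the partition whose blocks are the nonempty sets
$t_Q(B)\cap I_a$, with $B\in\cP$ and $a\in\A$. It is an interval partition
that refines $\cI$. The operation $R_Q$ preserves refinement.

\begin{lem}\label{lem:contract}
Suppose that $\cP$ refines $\cI$, and that $Q,Q'\in\cE$ satisfy
$Q\sim_\cP Q'$. Then $R_Q\cP=R_{Q'}\cP$ and
$\Phi(Q)\sim_{R_Q\cP}\Phi(Q')$.
\end{lem}

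\begin{proof}
We may assume that $Q$ and $Q'$ come from permutations $\pi,\pi'$ in the
cell that differ by one Knuth move inside a block $B$. The partition
$R_Q\cP$ is determined by the number of values from each $J_a$ in each block
of $\cP$. The move does not change these numbers, which gives the first
claim.

By (K3), $\pi|^{J_a}$ and $\pi'|^{J_a}$ are equal or differ by a Knuth move
on three entries coming from $B$. If we index the positions of $\pi|^{J_a}$
by $I_a$, these entries lie in $t_Q(B)\cap I_a$. Take a permutation with
recording tableau $\Phi(Q)$. Its restriction to $I_a$ has the same recording
tableau as $\pi|^{J_a}$. By (K2), we can make a Knuth move in the same three
positions, and this changes the coordinate at $I_a$ to $Q(\pi'|^{J_a})$.
Doing so for each $a$ that requires it produces $\Phi(Q')$.
\end{proof}

\begin{lem}\label{lem:exist}
Every cell contains an invariant permutation.
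\end{lem}

\begin{proof}
By \eqref{eq:split} and duality, it is enough to find a fixed point of
$\Phi$. Choose any $Q^0\in\cE$, and put
\[
Q^{k+1}=\Phi(Q^k),\qquad \cP_0=\cI,\qquad \cP_{k+1}=R_{Q^k}\cP_k .
\]
Lemma \ref{lem:contract} shows by induction that $Q^k\sim_{\cP_k}Q^{k+1}$.
Also $\cP_{k+1}$ refines $\cP_k$. This is clear for $k=0$, and if it holds
for $k$, then $\cP_{k+2}=R_{Q^{k+1}}\cP_{k+1}$ refines
$R_{Q^{k+1}}\cP_k=\cP_{k+1}$. So for some $k$ the pair $Q=Q^k$, $\cP=\cP_k$
satisfies
\[
R_Q\cP=\cP,\qquad \Phi(Q)\sim_\cP Q .
\]
By Lemma \ref{lem:contract}, $\Phi$ maps the $\cP$-class of $Q$ to itself.

Since $R_Q\cP$ and $\cP$ have the same number of blocks, the values in each
block $B$ of $\cP$ lie in a single $J_a$. Thus $B\mapsto t_Q(B)$ is a
permutation $\tau$ of the blocks, and it is the same for every $Q'$ in the
class. Restricting the equation that defines $\Phi(Q')_{I_a}$ to a
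subinterval gives
\[
\Phi(Q')_{\tau B}=Q'_B .
\]
In particular the type of the class is constant along the cycles of $\tau$.
We may therefore choose $Q'$ with coordinates constant along each cycle, and
then $\Phi(Q')=Q'$.
\end{proof}

\begin{lem}\label{lem:unique}
Two invariant permutations lie in the same cell if and only if they realize
the same configuration.
\end{lem}

\begin{proof}
Two realizations of a configuration differ only in the patterns of their
clusters, and corresponding clusters have the same shape. They are thus
connected by Knuth and dual Knuth moves inside clusters. Each cluster has
its positions in one $I_a$ and its values in one $J_b$, so these moves
preserve the cell.

Conversely, let $\pi$ and $\pi'$ be invariant permutations in one cell, with
tableaux $(P,Q)$ and $(P',Q')$. By \eqref{eq:split}, the permutation with
tableaux $(P,Q')$ is also invariant. By duality we may therefore assume
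$P=P'$. Both $Q$ and $Q'$ are fixed by $\Phi$, so Lemma \ref{lem:contract}
gives
\[
Q\sim_{R_Q^k\cI}Q'\qquad\text{for all }k .
\]
Now $t_Q$ is the action on positions of the map $T$ from Lemma
\ref{lem:inv}. Hence $R_Q^k\cI$ groups the points of $\pi$ by the first
$k+1$ letters of their pasts. For large $k$ its blocks are the clusters. So
$\pi'$ is obtained from $\pi$ by rearranging each cluster without changing
its shape. This leaves $t_Q$ and the itineraries unchanged, and $\pi'$
realizes the same configuration as $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:inv}, \ref{lem:exist} and \ref{lem:unique}, sending a
configuration to the cell that contains its realizations is a bijection onto
the set of cells. All permutations in a cell have the same shape.
\end{proof}

\begin{rems}
Summing over $\lambda$ gives the bijection asked for in \cite{HW}. The
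permutation $t_Q$ is familiar from the bijection of Gessel and Reutenauer
\cite{GR} and from the inverse Burrows--Wheeler transform \cite{BW}. For two
letters and $\lambda=(1^n)$, the unique configuration is supported on a
Christoffel word; this case is essentially in \cite{MRS}.
\end{rems}

\begin{rems}
If the two orders on $\A$ agree, reflection in the diagonal reverses
necklaces and exchanges $\cD$ with $\cE$. The configurations of shape
$\lambda$ that also have this symmetry are therefore counted by
$\sum_\mu c^\lambda_\mu$.
\end{rems}

\section{Schur function identities}\label{sec:schur}

\begin{cor}\label{cor:int}
We have $\sum_{\sh(\nu)=\lambda}q^\nu=(s_\lambda*s_\lambda)(q)$. If $L(\nu)$
is the length of the longest increasing subsequence of a realization of
$\nu$, then
\[
\sum_{L(\nu)\le l}q^\nu
=\sum_{\ell(\lambda)\le l}(s_\lambda*s_\lambda)(q)
=\Exp_{U\in U(l)}\prod_a\det(1-q_a\,U\otimes\overline U)^{-1}
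\]
as formal power series. The same holds for decreasing subsequences.
\end{cor}

\begin{proof}
The sum in Theorem \ref{thm:main} is the squared norm of the restriction of
$\chi^\lambda$ to $\prod_aS_{n_a}$. By Frobenius reciprocity it equals
$\langle s_\lambda*s_\lambda,\prod_ah_{n_a}\rangle$, the coefficient of
$\prod_aq_a^{n_a}$ in $s_\lambda*s_\lambda$. This function is unchanged when
$\lambda$ is transposed, so bounding $\lambda_1$ has the same effect as
bounding $\ell(\lambda)$. Finally, the integrand is
$\sum_\rho z_\rho^{-1}p_\rho(q)|p_\rho(U)|^2$, and
$\Exp|p_\rho(U)|^2=\sum_{\ell(\lambda)\le l}\chi^\lambda(\rho)^2$. Now use
\eqref{eq:kron}.
\end{proof}

From now on $q$ is a probability vector with $q_*=\max_aq_a<1$. Then
$p_1(q)=1$ and $p_j(q)\le q_*^{j-1}$. The \emph{random configuration of size
$n$} is chosen among those of size $n$ with probability proportional to
$q^\nu$. For each partition $\rho$ we have a probability measure
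\[
M_\rho(\lambda)=z_\rho^{-1}\chi^\lambda(\rho)^2
\]
on the partitions of $|\rho|$, and $M_{(1^n)}=\Pl_n$.

Recall that every word factors uniquely as a weakly decreasing product of
Lyndon words \cite[Chapter 5]{Lothaire}. This gives a bijection between
words and multisets of necklaces that preserves the letters used. Thus
\begin{equation}\label{eq:lyndon}
\prod_\gamma\bigl(1-q_\gamma^jz^{j|\gamma|}\bigr)=1-p_j(q)z^j .
\end{equation}

\begin{lem}\label{lem:sample}
\begin{itemize}
\item[(a)] Let $g_j$, $j\ge2$, be independent geometric variables with
parameters $p_j(q)$, conditioned on $r=\sum jg_j\le n$. Put
$\rho=(1^{n-r}2^{g_2}3^{g_3}\cdots)$. A sample from $M_\rho$ has the law of
the shape of the random configuration of size $n$.
\item[(b)] Let $g_{\gamma,j}$, for necklaces $\gamma$ and $j\ge2$, be
independent geometric variables with parameters $q_\gamma^j$, conditioned on
$r=\sum j|\gamma|g_{\gamma,j}\le n$. Take a word of $n-r$ independent
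letters with law $q$, and let $g_{\gamma,1}$ be the multiplicity of $\gamma$
in its Lyndon factorization. Then $m_j(\nu(\gamma))=g_{\gamma,j}$ defines
the random configuration of size $n$.
\end{itemize}
In both cases $\Exp r\le\sum_{j\ge2}jp_j(q)/(1-p_j(q))<\infty$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:int} and \eqref{eq:kron}, the law of the shape is
proportional to $\sum_{\rho\vdash n}p_\rho(q)M_\rho$. Since $p_1(q)=1$, this
is (a). For (b), fix the parts of size at least two in all the
$\nu(\gamma)$. The parts of size one then form an arbitrary multiset of
necklaces of total length $n-r$. This corresponds to a word, and the words
of any given length have total weight one. By \eqref{eq:lyndon}, $r$ has the
same law in (a) and (b). The stated bound is its mean before conditioning,
and conditioning on $r\le n$ does not increase the mean.
\end{proof}

\section{Comparison with Plancherel measure}\label{sec:planch}

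For $k\ge1$, put
\[
d_k(\lambda,\mu)=\max_{i\le k}\
\max\bigl(|\lambda_i-\mu_i|,|\lambda_i'-\mu_i'|\bigr).
\]
For two laws on partitions, let $W_k$ be the least value of $\Exp d_k$ over
all couplings. It satisfies the triangle inequality.

\begin{lem}\label{lem:comm}
If $\sigma$ is obtained from $\rho$ by adding a part $j$, then
\[
W_k(M_\rho,M_\sigma)\le\frac{2kj}{\sqrt{m_j(\sigma)}} .
\]
\end{lem}

\begin{proof}
By Kantorovich duality, it suffices to bound the difference between the two
means of a real function $F$ with
$|F(\lambda)-F(\mu)|\le d_k(\lambda,\mu)$. Let $F$ act on symmetric
functions by $s_\lambda\mapsto F(\lambda)s_\lambda$. Put
$v=p_\rho/\sqrt{z_\rho}$, $w=p_\sigma/\sqrt{z_\sigma}$ and $m=m_j(\sigma)$.
The two means are $\langle Fv,v\rangle$ and $\langle Fw,w\rangle$. The
adjoint of multiplication by $p_j$ is $p_j^\perp=j\,\partial/\partial p_j$,
so $p_jv=\sqrt{jm}\,w$ and $p_j^\perp w=\sqrt{jm}\,v$. Therefore
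\begin{equation}\label{eq:comm}
\langle(Fp_j-p_jF)v,w\rangle
=\sqrt{jm}\,\bigl(\langle Fw,w\rangle-\langle Fv,v\rangle\bigr).
\end{equation}

By the Murnaghan--Nakayama rule, the $(\lambda,\mu)$ entry of $Fp_j-p_jF$ in
the Schur basis is $\pm(F(\lambda)-F(\mu))$ if $\lambda/\mu$ is a border
strip of size $j$, and is zero otherwise. It has absolute value at most $j$,
and it vanishes unless the strip meets the first $k$ rows or the first $k$
columns. Given $\lambda$, a strip is determined by its top row. Given $\mu$,
it is determined by its bottom row. A strip that meets the first $k$ rows
has top row at most $k$ and bottom row at most $k+j-1\le kj$. The same
applies to columns. So the matrix has at most $2k$ nonzero entries for each
$\lambda$, and at most $2kj$ for each $\mu$. Its norm is then at most
$j\sqrt{2k\cdot2kj}=2kj^{3/2}$. Since $v$ and $w$ are unit vectors, the
lemma follows from \eqref{eq:comm}.
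\end{proof}

\begin{rem}
For $j=1$ and $\rho=(1^n)$ this is, up to a constant, the estimate that
Vershik and Kerov \cite{VK} used to bound the expected length of the longest
increasing subsequence.
\end{rem}

\begin{thm}\label{thm:conf}
The law of the shape of the random configuration of size $n$ is within
$W_k$-distance $Ck$ of $\Pl_n$, where $C$ depends only on $q$.
\end{thm}

\begin{proof}
Let $\rho$ be as in Lemma \ref{lem:sample}(a). Remove its parts larger than
one, and then add $r$ parts equal to one. Lemma \ref{lem:comm} gives
$W_k(M_\rho,\Pl_n)\le4kr$. Now average over $\rho$.
\end{proof}

Let $\xi_1>\xi_2>\cdots$ be the Airy point process, so that $\xi_1$ has
distribution $F_{\rm GUE}$. It is known that under $\Pl_n$, for each $k$,
\begin{equation}\label{eq:airy}
\bigl(n^{-1/6}(\lambda_i-2\sqrt n)\bigr)_{i\le k}
\Rightarrow(\xi_i)_{i\le k},
\end{equation}
and by symmetry the same holds for $\lambda'$. This is due to Baik, Deift
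and Johansson \cite{BDJ} for $k=1$, and to \cite{BOO,Johansson,Okounkov} in
general. By Theorem \ref{thm:conf}, it also holds for the random
configuration.

\begin{cor}\label{cor:inv}
Fix $d\ge2$. Let $D(n,l)$ be the dimension of the space of homogeneous
polynomials of degree $n$ in $d$ complex $l\times l$ matrices that are
invariant under simultaneous conjugation. If $n\to\infty$ and
$n^{-1/6}(l-2\sqrt n)\to s$, then
\[
d^{-n}D(n,l)\to F_{\rm GUE}(s)\prod_{j\ge1}(1-d^{-j})^{-1}.
\]
\end{cor}

\begin{proof}
Take $q$ uniform on $d$ letters. By the Molien--Weyl formula and Corollary
\ref{cor:int}, the left side is
$\Pr(L(\nu)\le l)\sum_{\rho\vdash n}p_\rho(q)$. The sum tends to
$\prod_{j\ge2}(1-d^{1-j})^{-1}$.
\end{proof}

\begin{rem}
These invariants are the singlet states of a free matrix model. Berenstein
and Yan \cite{BY} gave theoretical and numerical evidence that the typical
diagram has the Plancherel limit shape, and that a transition occurs when
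its depth reaches $l$; see also \cite{SW}. Corollary \ref{cor:inv} gives the
location, width and profile of this transition.
\end{rem}

\section{Typical orbits}\label{sec:orbit}

Let $\omega\in\A^\Z$ have independent letters with law $q$. Almost surely
the points $T^i\omega$ have distinct pasts and distinct futures. Let
$\lambda^{(n)}$ be the shape of $\{T\omega,\dots,T^n\omega\}$, and put
$L_n=\lambda^{(n)}_1$.

\begin{thm}\label{thm:orbit}
There is a constant $C$, depending only on $q$, such that for all $n\ge2$
and $k\ge1$ the law of $\lambda^{(n)}$ is within $W_k$-distance
$C(k+\log^2n)$ of $\Pl_n$. In particular, \eqref{eq:airy} holds for the rows
of $\lambda^{(n)}$, and also for its columns.
\end{thm}

\begin{proof}
Build the random configuration $\nu$ as in Lemma \ref{lem:sample}(b). Take
the $g_{\gamma,j}$ with $j\ge2$ independent of $\omega$, and use the word
$\omega_1\cdots\omega_N$, where $N=n-r$. Let $K$ be its number of Lyndon
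factors. Delete $r$ points from a realization of $\nu$, leaving
$g_{\gamma,1}$ points in each cluster along $\gamma$. The remaining points
can be labelled $z_1,\dots,z_N$ so that $z_i$ lies in the cluster at the
following periodic sequence: repeat the factor that contains the $i$th
letter, and place that letter at index $0$.

Let $H\ge1$ be the least integer such that the first $H$ letters of the
pasts of $T\omega,\dots,T^n\omega$ form distinct words, and the same is true
of the futures. Call $i\le N$ \emph{good} if $[i-H+1,i+H]$ lies within one
factor. For good $i$, the points $z_i$ and $T^i\omega$ agree in the first
$H$ letters of the past and of the future. So the $z_i$ with $i$ good have
the same pattern as the $T^i\omega$ with $i$ good. At most $2HK$ indices
$i\le N$ are not good. We can therefore reach a common pattern by deleting
at most $r+2HK$ points from the realization and from the orbit, and
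\[
d_k\bigl(\lambda^{(n)},\sh(\nu)\bigr)\le 2r+4HK .
\]
By Theorem \ref{thm:conf}, it remains to show that $\Exp(HK)=O(\log^2n)$.

Two different windows of length $h$ in $\omega$ carry the same word with
probability at most $q_*^h$, even if they overlap. Indeed, when the letters
are read from left to right, each letter of the later window is prescribed
by an earlier letter. Hence
\begin{equation}\label{eq:H}
\Pr(H>h)\le n^2q_*^h .
\end{equation}
Given $N$, the probability that $\gamma$ occurs at least $s$ times as a
factor is $q_\gamma^s$ when $s|\gamma|\le N$. This is seen by removing $s$
copies of $\gamma$ from the multiset. Also
$\sum_{|\gamma|=i}q_\gamma\le1/i$. Thus
\begin{equation}\label{eq:K}
\Exp K\le\sum_{|\gamma|\le n}\frac{q_\gamma}{1-q_\gamma}
\le\frac{1+\log n}{1-q_*}.
\end{equation}
With $h=\lceil3\log n/\log(1/q_*)\rceil$ we obtain
\[
\Exp(HK)\le h\Exp K+n\Exp(H-h)^+=O(\log^2n).\qedhere
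\]
\end{proof}

Now let $A\in SL_2(\Z)$ have trace greater than $2$, so that its eigenvalues
are $\theta>1$ and $\theta^{-1}$. An example is the cat map
$\bigl(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\bigr)$. On the torus
$\R^2/\Z^2$, call the contracting direction horizontal and the expanding
direction vertical. A \emph{Markov partition} is a tiling by finitely many
rectangles $R_i$ with sides in these directions, with the following
property. Each component of $R_i^\circ\cap A^{-1}R_j^\circ$ is a horizontal
strip across $R_i$, and its image under $A$ is a vertical strip across
$R_j$. Such partitions exist by \cite{AW}.

\begin{thm}\label{thm:cat}
Let $R$ be a rectangle of a Markov partition, with area $|R|$, and let $z$
be uniform in $R$. Let $\lambda$ be the shape of
$\{Az,\dots,A^Nz\}\cap R$. As $N\to\infty$, \eqref{eq:airy} holds with
$n=|R|N$ for the rows of $\lambda$, and also for its columns.
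\end{thm}

\begin{proof}
The components above are the edges of a finite directed graph whose vertices
are the rectangles. The path followed by a uniform point is a Markov chain,
which is irreducible since $A$ is ergodic. Let $\A$ be the set of paths from
$R$ to its first return. The points that follow a path $a$ of length
$\tau_a$ form a horizontal strip across $R$, of relative height
$q_a=\theta^{-\tau_a}$. The map $A^{\tau_a}$ sends this strip affinely onto
a vertical strip across $R$. It preserves the order in each coordinate,
because the eigenvalues are positive. Each of the two families of strips
fills $R$ up to a null set. Order $\A$ by the vertical strips for $<_1$, and
by the horizontal strips for $<_2$.

The itinerary $\omega$ of $z$ under the first return map has independent
letters with law $q$, and $q_*\le\theta^{-1}$. The first $m$ returns have
the same pattern as $T\omega,\dots,T^m\omega$. So $\lambda=\lambda^{(m)}$,
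where $m$ is the number of returns up to time $N$. The return times are
independent, have mean $1/|R|$ by Kac's formula, and have finite variance.
With probability tending to one, $m$ therefore lies between
$n_\pm=\lfloor n\pm n^{3/5}\rfloor$.

By Greene's theorem, $\lambda^{(m)}_1+\dots+\lambda^{(m)}_i$ is
nondecreasing in $m$. Subtract $2i\sqrt n$ from it and divide by $n^{1/6}$.
Since $\sqrt{n_\pm}-\sqrt n=o(n^{1/6})$, Theorem \ref{thm:orbit} shows that
the results for $m=n_-$ and $m=n_+$ have the same limit law. They are
ordered, so their difference tends to zero in probability. Hence
$\lambda_i-\lambda_i^{(n_-)}=o(n^{1/6})$ in probability for each $i$. The
argument for columns is the same.
\end{proof}

\section{A biased map and the KPZ equation}\label{sec:kpz}

In this section $\A=\{0,1\}$, both orders are the usual one, and
\[
q_1=\eps,\qquad q_0=u=1-\eps .
\]
Let $Z(t,x)$ solve the stochastic heat equation
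$\partial_tZ=\frac12\partial_x^2Z+Z\dot W$ with $Z(0,\cdot)=\delta_0$, where
$\dot W$ is space-time white noise. The centered narrow wedge KPZ height at
the origin is $\cH_t=\log Z(t,0)+t/24$.

\begin{thm}\label{thm:kpz}
Let $n\to\infty$ and $\eps n^{1/6}\to\alpha\in(0,\infty)$, and put
$t=2\alpha^3$. Then
\[
\eps\,(L_n-2\sqrt n)+\log(1/\eps)\ \Rightarrow\ \cH_t .
\]
\end{thm}

We quote two results. Let $F_\alpha(s)=\det(I-K_\alpha)_{L^2(s,\infty)}$,
where
\[
K_\alpha(x,y)=\int_\R\frac{\Ai(x+v)\Ai(y+v)}{1+e^{-\alpha v}}\,dv .
\]
First, by \cite{ACQ,SS} (see \cite{BG} for this form),
\begin{equation}\label{eq:acq}
\Exp\exp\bigl(-e^{\cH_t-\alpha s}\bigr)=F_\alpha(s),\qquad t=2\alpha^3 .
\end{equation}
Second, the \emph{cylindric Plancherel measure} of Borodin \cite{Borodin},
with parameters $u$ and $b$, gives $\lambda$ probability proportional to
\begin{equation}\label{eq:cyl}
\sum_\mu u^{|\mu|}\langle s_\lambda,e^{bp_1}s_\mu\rangle^2 .
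\end{equation}
Betea and Bouttier \cite[Theorem 1.1]{BB} prove the following. If $u\to1$
and $b(1-u)^2\to\alpha^3$, and $\beta=b/(1-u)$, then
$\beta^{-1/3}(\lambda_1-2\beta)$ has limiting distribution $F_\alpha$.

\begin{lem}\label{lem:cyl}
Let $\Lambda_n=L(\nu)$ for the random configuration $\nu$ of size $n$. Under
the hypotheses of Theorem \ref{thm:kpz}, $n^{-1/6}(\Lambda_n-2\sqrt n)$ has
limiting distribution $F_\alpha$.
\end{lem}

\begin{proof}
Take $b=\eps\sqrt n$, so that $\beta=\sqrt n$ and the theorem of Betea and
Bouttier applies. In \eqref{eq:cyl} we may replace the orthonormal basis
$s_\mu$ by $p_\rho/\sqrt{z_\rho}$. For given $\lambda$ and $\rho$ only one
term of the exponential contributes, so \eqref{eq:cyl} equals
\[
\sum_{\rho}\sum_{i\ge0}u^{|\rho|}\,\frac{b^{2i}}{i!}
\binom{m_1(\rho)+i}{i}M_{\rho\cup(1^i)}(\lambda).
\]
The cylindric Plancherel measure is thus a mixture of measures $M_\sigma$ in
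which the multiplicities $m_j(\sigma)$ are independent. For $j\ge2$ they are
geometric with parameter $u^j$. The generating function of $m_1(\sigma)$ is
proportional to
\[
\frac1{1-uz}\exp\Bigl(\frac{b^2z}{1-uz}\Bigr),
\]
so $m_1(\sigma)$ has mean $n+u/\eps$ and variance $O(n/\eps)$. The variable
$r=\sum_{j\ge2}jm_j(\sigma)$ has mean $O(\eps^{-2})=O(n^{1/3})$.

Compare this with Lemma \ref{lem:sample}(a), where $p_j(q)=u^j+\eps^j$.
Before conditioning, we can couple so that $g_j=m_j(\sigma)$ for all $j\ge2$
with probability at least
\begin{equation}\label{eq:prod}
\prod_{j\ge2}\frac{1-p_j(q)}{1-u^j}\ \ge\ 1-\sum_{j\ge2}\eps^{j-1}=1-o(1).
\end{equation}
The conditioning event $r\le n$ also has probability $1-o(1)$. It remains to
change the number of parts equal to one from $m_1(\sigma)$ to $n-r$. By
Lemma \ref{lem:comm}, the cost in $W_1$ is at most
\[
4\bigl|\sqrt{m_1(\sigma)}-\sqrt{n-r}\bigr|=O_P(n^{1/12}),
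\]
which is negligible on the scale $n^{1/6}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kpz}]
Couple $\nu$ and $\omega$ as in the proof of Theorem \ref{thm:orbit}. By
\eqref{eq:lyndon}, the product in \eqref{eq:prod} is the probability, before
conditioning, that $g_{\gamma,j}=0$ for all $j\ge2$ and all necklaces
$\gamma$ other than $0$. Up to an error $o(1)$ in total variation, we may
therefore assume that these variables vanish. We may also assume that the
$g_{0,j}$, $j\ge2$, are unconditioned independent geometric variables with
parameters $u^j$. They are independent of $\omega$, and $r=\sum jg_{0,j}$ is
at most $\sqrt n$ with probability $1-o(1)$.

Let $Y$ be the largest $j\ge2$ with $g_{0,j}>0$, or $0$ if there is none.
Then $\Pr(Y\le m)=\prod_{j>m}(1-u^j)$ for $m\ge1$, and hence
\begin{equation}\label{eq:gumbel}
\eps Y-\log(1/\eps)\Rightarrow G,\qquad\Pr(G\le s)=\exp(-e^{-s}).
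\end{equation}
The fixed point $0$ is below and to the left of every other periodic point.
So when $Y>0$ we have $\Lambda_n=Y+\tilde L$, where $\tilde L$ is the size
of the largest increasing subset of the points $z_i$ that come from factors
other than $0$. We claim that
\begin{equation}\label{eq:close}
\tilde L-L_{n-r}=O_P(\log^2n).
\end{equation}

By \eqref{eq:H}, $H\le h=\lceil3\eps^{-1}\log n\rceil$ with probability
$1-o(1)$. By a Chernoff bound, with probability $1-o(1)$ no window of length
$h$ in $\omega_1\cdots\omega_n$ contains more than $20\log n$ ones. Every
necklace other than $0$ has $q_\gamma\le\eps$. So the argument for
\eqref{eq:K} shows that the number of factors other than $0$ has mean
$O(\log n)$.

Shifting across a letter $0$ moves a point to the left and upwards, provided
that its past and its future both contain a $1$. A stretch of consecutive
indices not separated by a $1$ thus gives a decreasing subset. This holds
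for the orbit, and also for the $z_i$ within a factor other than $0$. In
such a factor the indices that are not good form at most two intervals of
length at most $H$. They are therefore covered by $O(\log n)$ stretches. The
factors equal to $0$ come last in the factorization, and give one more
decreasing subset of the orbit. So the two point sets in \eqref{eq:close}
are obtained from the common pattern on the good indices by adding
$O_P(\log^2n)$ decreasing subsets. An increasing subset meets each of these
at most once, and \eqref{eq:close} follows.

Apply this to the sizes $n$ and $n'=n+\lceil\sqrt n\,\rceil$, with the same
$\eps$, $\omega$ and $g_{0,j}$. When $r\le\sqrt n$ we have
$L_{n-r}\le L_n\le L_{n'-r}$, so
\[
\Lambda_n-O_P(\log^2n)\ \le\ Y+L_n\ \le\ \Lambda_{n'}+O_P(\log^2n).
\]
Since $\sqrt{n'}-\sqrt n=O(1)$, Lemma \ref{lem:cyl} shows that
$n^{-1/6}(Y+L_n-2\sqrt n)$ has limiting distribution $F_\alpha$. By
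\eqref{eq:acq}, $F_\alpha(s)=\Pr(\cH_t+G\le\alpha s)$ with $G$ independent
of $\cH_t$. Thus
\[
\bigl[\eps(L_n-2\sqrt n)+\log(1/\eps)\bigr]
+\bigl[\eps Y-\log(1/\eps)\bigr]\Rightarrow\cH_t+G .
\]
The two brackets are independent, and the second converges to $G$ by
\eqref{eq:gumbel}. The characteristic function $\Gamma(1-i\zeta)$ of $G$ has
no zeros. Dividing by it, we find that the characteristic function of the
first bracket converges to that of $\cH_t$.
\end{proof}

\begin{rem}
The idea of removing an independent shift from the first row of a periodic
Schur measure comes from the identity of Imamura, Mucciconi and Sasamoto
\cite{IMS}, where what remains is the first row of a $q$-Whittaker measure.
A limit of the same form holds for the deformed polynuclear growth model of
\cite{ABW}. In our setting the shift is the contribution of the cluster at a
fixed point of $T$, and what remains is an ordinary longest increasing
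subsequence.
\end{rem}

\end{document}
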